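\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ba}{{\bf a}}
\newcommand{\ta}{\tilde{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bA}{{\bf A}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{\operatorname{Re}}
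\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\loc}{{\rm loc}}

\begin{document}

\begin{center}
{\Large \bf Stability estimate with a minimal number of measurements for non autonomous magnetic Schr\"odinger equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\begin{abstract}
We study the recovery of a divergence free magnetic potential $\chi(t)\ba(x)$, with $\chi$ known, in the Dirichlet Schr\"odinger equation on a bounded domain of $\R^n$, from partial Neumann data. Earlier Lipschitz stability results use at least $n$ initial states and a pseudo-convexity condition. We prove that $\lceil n/2\rceil$ complex initial states suffice when $n$ is odd, when $n=2$, or when the domain is diffeomorphic to a ball, and that $n/2+1$ suffice in the remaining cases. Fewer than $n/2$ never do. The estimate is two-sided, and it holds whenever the observed part of the boundary satisfies the geometric control condition.
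\end{abstract}

\section{Introduction}
\subsection{Statement of the problem}
Let $T>0$, let $n\geq 2$, and let $\Omega\subset\R^n$ be a bounded domain with $C^\infty$ boundary $\Gamma$ and outward unit normal $\nu$. Fix a function
$$ \chi\in C^\infty([0,T];\R),\qquad \chi(0)=0,\qquad \chi'(0)\neq0 .$$
A real divergence free vector field $\ba$ on $\Omega$ defines the Hamiltonian
$$H_\ba(t):=(\ri\nabla+\chi(t)\ba)^2=-\Delta+2\ri\chi(t)\,\ba\cdot\nabla+\chi(t)^2|\ba|^2$$
and the evolution problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
-\ri u'+H_\ba(t)u=0 & \text{in } (0,T)\times\Omega,\\
u=0 & \text{on } (0,T)\times\Gamma,\\
u(0,\cdot)=u_0 & \text{in }\Omega,
\end{array}\right.
\end{equation}
where the prime is the time derivative. Given an open set $\Gamma^+\subset\Gamma$, one prepares $m$ initial states, independently of the unknown $\ba$, and records $\partial_\nu u$ on $\Sigma^+:=(0,T)\times\Gamma^+$ for each of them. We ask how small $m$ can be if $\ba$ is to depend on these data in a Lipschitz way.

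\subsection{Existing papers}\label{sec-lit}
With infinitely many measurements, time dependent electromagnetic potentials are determined up to gauge \cite{Es}, and with H\"older stability \cite{KS}. Results with finitely many measurements mostly rest on the Carleman method of Bukhgeim and Klibanov \cite{BK}. Baudouin and Puel \cite{BP} applied it to the electric potential of the Schr\"odinger equation. For that scalar problem the condition on $\Gamma^+$ was relaxed in \cite{MOR}. It was removed in \cite{BC}, with logarithmic stability, for potentials known near $\Gamma$.

The problem above is due to Cristofol and Soccorsi \cite{CS}. Their Theorem 1.1 bounds $\|\ta-\ba\|_{L^2}$ by the first two time derivatives of the Neumann data of $n$ real initial states, when $\Gamma^+$ is associated with a pseudo-convex weight. The states are required to vanish on $\Gamma$ and to have an invertible Jacobian matrix at every point of $\Omega$. As written, these two requirements are incompatible, since a real function vanishing on $\Gamma$ has a critical point in $\Omega$. With homogeneous Dirichlet conditions, some degeneracy of the Jacobian therefore has to be allowed.

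Ben A\"{\i}cha and Mejri \cite{BM} recover an electric potential together with the magnetic one. Huang, Kian, Soccorsi and Yamamoto \cite{HKSY} treat time independent potentials with non homogeneous Dirichlet data, under pointwise constraints linking the two potentials. They use $n+1$ measurements, or $n$ if the divergence is known. Coupled systems are studied in \cite{HKS}, with at best one measurement per scalar degree of freedom. Liu and Pierrottet \cite{LP} recover all the coefficients of their equation from $n+2$ measurements. These papers rely on Carleman estimates. For complex data, such an estimate on $(0,T)$ contains an unsigned term at $t=0$, see \cite{HKSY}. Imanuvilov and Yamamoto \cite{IY} handle this term when the unknown is one real function. It obstructs the recovery of two real functions from one complex measurement, which is what is needed here.

Two results on other problems are related in spirit. For the wave equation, \cite{LPS} roughly halves the number of experiments by using both the initial position and the initial velocity. In \cite{ASS}, one random input is shown to suffice for several inverse problems with finite dimensional classes of unknowns. We know of no Lipschitz estimate for \eqref{eq} with fewer than $n$ states or under the geometric control condition alone, and of no proved lower bound on $m$.

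\subsection{Main results}\label{sec-main}
We use the integers $N:=4n+8$, $J:=4N$ and $K:=2J+6$, which we have not tried to optimize. Fix a divergence free $\ba_0\in C^\infty(\Ob;\R^n)$ and $M>\|\ba_0\|_{W^{K+1,\infty}}$. The admissible potentials form the set
\begin{align*}
\bA:=\{\ba\in W^{K+1,\infty}(\Omega;\R^n):\ &\nabla\cdot\ba=0,\ \|\ba\|_{W^{K+1,\infty}}\leq M,\\
&\partial^\alpha\ba=\partial^\alpha\ba_0\text{ on }\Gamma\text{ for }|\alpha|\leq K\},
\end{align*}
which is compact in $C^K(\Ob)$. A regular solution of \eqref{eq} satisfies $\partial_t^ku(0)=L_k^\ba u_0$, where
$$L_0^\ba:=1,\qquad L^\ba_{k+1}:=-\ri\sum_{l=0}^k\binom kl H_\ba^{(l)}(0)L^\ba_{k-l},\qquad H_\ba^{(l)}:=\partial_t^lH_\ba .$$
Initial states are taken in the Hilbert space defined by the usual compatibility conditions,
$$\cX:=\{u_0\in H^N(\Omega;\C):\ L_k^{\ba_0}u_0=0\text{ on }\Gamma\text{ for }0\leq k<N/2\}.$$
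We view $U=(u_{0,1},\ldots,u_{0,m})\in\cX^m$ as a map into $\C^m=\R^{2m}$, with real $2m\times n$ Jacobian matrix $DU$. We call $U$ \emph{nondegenerate}, and write $U\in\cU_m$, if:
\begin{itemize}
\item[(N1)] for each $x\in\Omega$, some $n\times n$ minor $\varrho$ of $DU$ satisfies $|\varrho(x)|+|\nabla\varrho(x)|>0$;
\item[(N2)] $\partial_\nu U$ has no zero on $\Gamma$, and $\partial_\nu U/|\partial_\nu U|$ is an immersion of $\Gamma$ into ${\mathbb S}^{2m-1}$.
\end{itemize}
The hypothesis on $\Gamma^+$ involves the Laplacian only.

\begin{assumption}\label{as}
There is $C>0$ such that, for all $\lambda\in\R$ and $z\in H^2(\Omega)\cap H_0^1(\Omega)$,
$$\|z\|_{H^1(\Omega)}\leq C\left(\|(\Delta+\lambda)z\|_{L^2(\Omega)}+\|\partial_\nu z\|_{L^2(\Gamma^+)}+\|z\|_{L^2(\Omega)}\right).$$
\end{assumption}

It follows from the condition of \cite{CS}, and also from the geometric control condition of \cite{BLR}, see Lemma \ref{lm-geo}. Below, $u=(u_1,\ldots,u_m)$ and $\tilde u=(\tilde u_1,\ldots,\tilde u_m)$ solve \eqref{eq} componentwise, with initial value $U$ and with potentials $\ba$ and $\ta$ respectively.

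\begin{theorem}\label{thm-stab}
Let $\Gamma^+$ fulfill Assumption \ref{as}.
\begin{enumerate}[(i)]
\item The set $\cU_m$ is open in $\cX^m$. It is nonempty if $2m\geq n+1$. It is also nonempty for $2m=n$ if $n=2$ or if $\Ob$ is diffeomorphic to a closed ball.
\item There is an open dense subset $\cG$ of $\cU_m$ with the following property. For each $U\in\cG$ there are positive constants $C_1,C_2,C_3$ such that, for all $\ba,\ta\in\bA$,
\begin{align*}
\|\ta-\ba\|_{L^2(\Omega)}&\leq C_1\|(\ta-\ba)\cdot\nabla U\|_{H^1(\Omega)}\\
&\leq C_2\sum_{j=1}^m\|\partial_\nu\partial_t^2(u_j-\tilde u_j)\|_{L^2(\Sigma^+)}
\leq C_3\|(\ta-\ba)\cdot\nabla U\|_{H^1(\Omega)}.
\end{align*}
\end{enumerate}
\end{theorem}

With fewer than $n/2$ states the estimate fails, even if all of $\Gamma$ is observed.

\begin{theorem}\label{thm-opt}
Let $U\in\cX^m$. Assume that $2m<n$, or that $m<n$ and $U$ is real-valued. Then, with $\ba=\ba_0$,
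$$\inf_{\ta\in\bA\setminus\{\ba_0\}}\frac{\|\partial_\nu(u-\tilde u)\|_{H^2(0,T;L^2(\Gamma))}}{\|\ta-\ba_0\|_{L^2(\Omega)}}=0.$$
\end{theorem}

Together, the two theorems give the following.

\begin{corollary}
Under Assumption \ref{as}, let $m_*$ be the least $m$ for which some $U\in\cX^m$ and $C>0$ satisfy
$$\|\ta-\ba\|_{L^2(\Omega)}\leq C\sum_{j=1}^m\sum_{k=1,2}\|\partial_\nu\partial_t^k(u_j-\tilde u_j)\|_{L^2(\Sigma^+)},\qquad \ba,\ta\in\bA.$$
Then $m_*=\lceil n/2\rceil$ if $n$ is odd, if $n=2$, or if $\Ob$ is diffeomorphic to a closed ball. Otherwise $m_*\in\{n/2,\,n/2+1\}$.
\end{corollary}

We add a few comments.
\begin{enumerate}
\item We always have $m_*<n$. For every domain, $m_*=1$ in dimension two and $m_*=2$ in dimension three. We do not decide between the two values left for even $n\geq4$ and general $\Omega$. By Theorem \ref{thm-opt}, no gain over $n$ is possible with real states.
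\item Theorem \ref{thm-stab} identifies, up to equivalence, the norm of $\ta-\ba$ that the data measure. It dominates the $H^1$ norm on every compact set where $DU$ has rank $n$.
\item Assumption \ref{as} is strictly weaker than \cite[Assumption 3.1]{CS}; see \cite{Mi1} for such comparisons. Let $\Omega$ be the unit disc, and let $\Gamma\setminus\Gamma^+$ consist of three very short closed arcs around the vertices $p_1,p_2,p_3$ of a scalene acute triangle. Successive chords of a billiard trajectory have equal lengths, so the geometric control condition holds. The assumption of \cite{CS} would give a strictly convex $\vartheta$ with $\partial_\nu\vartheta(p_j)\leq0$ (see Lemma \ref{lm-geo}), hence with $\vartheta(0)>\vartheta(p_j)$ for all $j$. This is impossible, as $0$ lies in the triangle.
\item There is a price. We ask for much more smoothness than is stated in \cite{CS}, and, as in \cite{HKS}, derivatives of the potential are prescribed on $\Gamma$. Moreover, although $\cU_m$ is explicit, $\cG$ comes from a Baire argument and $C_2$ from a compactness argument.
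\item No Carleman estimate is used. Differentiating twice in time to bring out $(\ta-\ba)\cdot\nabla U$ is taken from \cite{CS}. Reducing stability to uniqueness through observability is classical \cite{PY,SU}. So are the passage from stationary to dynamical estimates \cite{BZ,Mi2} and the semiclassical time scale \cite{Le}. The main new step is the uniqueness argument of \S\ref{sec-gen}.
\end{enumerate}

\subsection{Contents}
Section \ref{sec-dir} deals with the direct problem and constructs nondegenerate states. In Section \ref{sec-si} we linearize the inverse problem (\S\ref{sec-ip}), derive observability estimates (\S\ref{sec-obs}), show that the linearized problem is injective for generic states (\S\ref{sec-gen}), and prove Theorem \ref{thm-stab} (\S\ref{sec-li}). Theorem \ref{thm-opt} is proved in Section \ref{sec-opt}.

\section{Non autonomous magnetic Schr\"odinger equations}\label{sec-dir}
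\subsection{Notations}
We write $\|\cdot\|_\ell$ for the norm of $H^\ell(\Omega)$, for scalar and vector functions alike, and $\langle\cdot,\cdot\rangle$ for the $L^2$ product, linear in its first argument. Put $\HH_0:=L^2(\Omega)$, $\HH_1:=H_0^1(\Omega)$, $\HH_2:=\HH_1\cap H^2(\Omega)$ and $\HH_{-1}:=H^{-1}(\Omega)$. Thus $\|f\|_0^2\leq\|f\|_1\|f\|_{-1}$ on $\HH_1$. For a compact interval $I\subset[0,T]$, set
$$\cE^k(I):=C^k(I;\HH_1)\cap C^{k+1}(I;\HH_{-1}),\qquad \cF^k(I):=C^k(I;\HH_0)\cap C^{k+1}(I;\HH_{-1}).$$
All constants are uniform with respect to potentials in $\bA$.

Let $P_\ba:=-\ri\partial_t+H_\ba(t)$. For $l\geq1$, the operator $H_\ba^{(l)}(t)$ is bounded from $\HH_1$ to $\HH_0$ and from $\HH_0$ to $\HH_{-1}$. Since $\chi(0)=0$,
\begin{equation}\label{small}
\|(H_\ba(t)+\Delta)f\|_0\leq Ct\|f\|_1 .
\end{equation}
If $P_\ba v=F$, then in the sense of distributions
\begin{equation}\label{diff}
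P_\ba\partial_t^kv=F_k:=\partial_t^kF-\sum_{l=1}^k\binom klH_\ba^{(l)}\partial_t^{k-l}v .
\end{equation}
Near $\Gamma$ we use normal coordinates $(x',x_n)$, where $x_n$ is the distance to $\Gamma$.

\subsection{Energy estimates and regularity}
The first lemma is standard; compare \cite[\S2.4]{CS}.

\begin{lemma}\label{lm-en}
Let $t_0\in I$, $y_0\in\HH_1$ and $F\in\cF^0(I)$. The problem $P_\ba y=F$, $y(t_0)=y_0$ has a unique solution $y\in\cE^0(I)$, and
\begin{align}
\|y(t)\|_0&\leq\|y_0\|_0+\Big|\int_{t_0}^t\|F\|_0\Big|,\label{e0}\\
\|y(t)\|_1&\leq C\Big(\|y_0\|_1+\|F(t_0)\|_{-1}+\Big|\int_{t_0}^t\|F'\|_{-1}\Big|\Big),\label{e1}\\
\|\partial_\nu y\|_{L^2(I\times\Gamma)}^2&\leq C\sup_I\|y\|_1\,\big(\sup_I\|y\|_1+\sup_I\|F\|_0\big).\label{hid}
\end{align}
If $y_0\in\HH_2$ and $F\in C^1(I;\HH_0)$, then $y\in C(I;\HH_2)\cap C^1(I;\HH_0)$.
\end{lemma}
\begin{proof}
The operators $H_\ba(t)$ are self-adjoint on the fixed domain $\HH_2$ and smooth in $t$. By Kato's theorem \cite{Ka}, they generate a unitary propagator which is also bounded and strongly continuous on $\HH_2$, hence on $\HH_1$. By duality, every weak solution in $C(I;\HH_0)$ with source in $C(I;\HH_0)$ is given by Duhamel's formula. This gives uniqueness and \eqref{e0}.

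The function $w:=(H_\ba+1)^{-1}F$ belongs to $C^1(I;\HH_1)$, and the equation is equivalent to $P_\ba(y-w)=\ri w'+w$. Duhamel's formula in $\HH_1$ gives existence and \eqref{e1}. The same argument in $\HH_2$ gives the last assertion.

Finally, $\|(\ri\partial_t+\Delta)y\|_0\leq\|F\|_0+C\|y\|_1$. So \eqref{hid} follows from the usual identity for $\ri\partial_t+\Delta$ with multiplier $X\cdot\nabla\bar y$, where $X$ is smooth and equals $\nu$ on $\Gamma$; see \cite{Ma}.
\end{proof}

The operator $L_k^\ba$ equals $(\ri\Delta)^k$ plus lower order terms, whose coefficients are polynomials in the derivatives of $\ba$ of order at most $2k$. For $2k\leq K$, these coefficients agree on $\Gamma$ with those of $L_k^{\ba_0}$.

\begin{lemma}\label{lm-reg}
Let $1\leq q\leq K/2$, and let $u_0\in H^{2q}(\Omega)$ satisfy $L_k^{\ba_0}u_0=0$ on $\Gamma$ for $k<q$. For $0\leq k\leq q$, the solution of \eqref{eq} lies in $C^k([0,T];H^{2q-2k}(\Omega))$, with norm at most $C\|u_0\|_{2q}$.
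\end{lemma}
\begin{proof}
Use \eqref{diff} with $F=0$. Suppose that $u\in\cE^k$ for some $k<q$, as is true for $k=0$. Then $F_k\in C^1([0,T];\HH_0)$ and $\partial_t^ku(0)=L_k^\ba u_0\in\HH_2$. Hence $\partial_t^ku\in C([0,T];\HH_2)\cap C^1([0,T];\HH_0)$, and so $F_{k+1}\in\cF^0$. If $k+1<q$, it follows that $u\in\cE^{k+1}$.

Let $S(t):=\sum_{k\leq q}\|\partial_t^ku(t)\|_0$. The elliptic estimate applied to \eqref{diff} gives $\sum_{k<q}\|\partial_t^ku(t)\|_2\leq CS(t)$. Then \eqref{e0} and Gronwall's lemma give $S(t)\leq C\|u_0\|_{2q}$. Repeated use of elliptic regularity in \eqref{diff} yields the higher spatial norms.
\end{proof}

\subsection{Nondegenerate initial states}
Let $\cD$ be the space of $u_0\in C^\infty(\Ob)$ such that $L_k^{\ba_0}u_0=0$ on $\Gamma$ for all $k\geq0$. It contains $C_0^\infty(\Omega)$.

\begin{lemma}\label{lm-D}
The space $\cD$ is dense in $\cX$. Moreover, $\cU_m\neq\emptyset$ in each of the cases listed in Theorem \ref{thm-stab}(i).
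\end{lemma}
\begin{proof}
On $\Gamma$ we have $L_k^{\ba_0}f=\ri^k\partial_n^{2k}f+\sum_{l<2k}T_{kl}\partial_n^lf$, where $T_{kl}$ is a tangential operator of order at most $2k-l$. This system is triangular in the even normal derivatives. Suppose that a smooth $f$ satisfies the conditions with $k<q$. Borel's lemma then provides a smooth $V=O(x_n^{2q})$ such that
\begin{equation}\label{corr}
f+\zeta(x_n/\delta)V\in\cD\quad\text{for all small }\delta>0,
\end{equation}
where $\zeta\in C_0^\infty(\R)$ equals $1$ near $0$. The correction is $O(\delta^{1/2})$ in $H^{2q}$.

By triangularity and the trace theorem, the map $\Lambda:f\mapsto(L_k^{\ba_0}f|_\Gamma)_{k<N/2}$, from $H^N(\Omega)$ to $\prod_kH^{N-2k-1/2}(\Gamma)$, has a bounded right inverse $E$ which preserves smoothness. The projector $1-E\Lambda$ shows that smooth functions are dense in $\cX$. By \eqref{corr} with $q=N/2$, so is $\cD$.

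For $U$ vanishing on $\Gamma$, define in each boundary chart
$$\cM_U:=(x_n^{-1}\partial_1U,\ldots,x_n^{-1}\partial_{n-1}U,\ \partial_nU).$$
On $\Gamma$ this matrix equals $-(\partial_1G,\ldots,\partial_{n-1}G,G)$, with $G=\partial_\nu U$. Thus (N2) means that $\cM_U$ has rank $n$ on $\Gamma$, and hence in a collar of $\Gamma$. The correction \eqref{corr} with $q=1$ is supported in this collar and changes $\cM_U$ by $O(\delta)$. It is therefore enough to find a smooth $U$ which vanishes on $\Gamma$ and satisfies (N1) and (N2). Let $\rho$ be a smooth defining function of $\Gamma$, positive in $\Omega$.

If $2m\geq n+1$, take $U=\rho(x)(1,x,0,\ldots,0)$. Then $DU$ is injective in $\Omega$, and (N2) holds because $x\mapsto(1,x)/|(1,x)|$ is an immersion.

If $2m=n$ and $\Omega$ is the unit ball, take $U=(1-|x|^2)x$. Then $\det DU=(1-|x|^2)^{n-1}(1-3|x|^2)$ and $\partial_\nu U=-2x$. Both conditions hold, and they are invariant under diffeomorphisms.

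If $2m=n=2$, choose a smooth $G:\Ob\to\R^2$ mapping each component of $\Gamma$ diffeomorphically onto the unit circle. The map $\rho G$ satisfies (N2), so its critical points in $\Omega$ form a compact set. Let $\kappa\in C_0^\infty(\Omega)$ equal $1$ on an open neighborhood $O$ of this set, and put $U=\rho G+\kappa(x)Ax$, where $A$ is a $2\times2$ matrix. For small $A$, we have $\det DU\neq0$ in $\Omega\setminus O$. In $O$ we have $DU=D(\rho G)+A$. By the parametric transversality theorem, for almost every $A$ this map avoids $0$ and is transversal to the hypersurface of rank one matrices. The zeros of $\det DU$ are then simple.
\end{proof}

The degeneracy allowed by (N1) and (N2) costs only one derivative.

\begin{lemma}\label{lm-hardy}
The set $\cU_m$ is open. Let $U\in\cU_m$ and $1\leq\ell\leq n+1$. If $\bb\in L^2(\Omega;\R^n)$ and $\bb\cdot\nabla U\in H^\ell(\Omega)$, then $\bb\in H^{\ell-1}(\Omega)$ and
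$$\|\bb\|_{\ell-1}\leq C\|\bb\cdot\nabla U\|_\ell ,$$
where $C$ is locally uniform in $U$.
\end{lemma}
\begin{proof}
Since $\cX\subset C^{n+3}(\Ob)$, the matrices $DU$ and $\cM_U$ depend continuously on $U$ in $C^{n+1}$. Injectivity of $\cM_U$ on a closed collar is an open condition, and so is (N1) on a compact subset of $\Omega$. Hence $\cU_m$ is open.

Near each point of $\Ob$ we have an identity $\varrho\,\bb=A(\bb\cdot\nabla U)$. Here $\varrho$ and the matrix $A$ are $C^{n+1}$ and depend continuously on $U$, and $\varrho$ either has no zero or can serve as a coordinate. In the interior this is (N1) and Cramer's rule. At the boundary we take $\varrho=x_n$ and use
$$\bb\cdot\nabla U=\cM_U\,(x_nb^1,\ldots,x_nb^{n-1},b^n)^T,$$
where the $b^i$ are the components of $\bb$ in normal coordinates.

A partition of unity reduces the claim to the following form of Hardy's inequality, on $\R^n$ or on $\{x_n>0\}$: if $g\in L^2$ and $f:=x_ng\in H^\ell$, then $\|g\|_{H^{\ell-1}}\leq2\|f\|_{H^\ell}$. To see this, note that $f/x_n\in L^2$ forces the trace of $f$ on $\{x_n=0\}$ to vanish. So $g(x)=\int_0^1(\partial_nf)(x',sx_n)\,ds$, and Minkowski's inequality gives the constant $\int_0^1s^{-1/2}ds=2$.
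\end{proof}

Lemmas \ref{lm-D} and \ref{lm-hardy} prove Theorem \ref{thm-stab}(i).

\section{Stability inequality}\label{sec-si}
\subsection{The inverse problem}\label{sec-ip}
For $p=(\ba,\ta)\in\bA^2$ and $U\in\cX^m$, set
$$R=R[p,U]:=\chi\,\big(2\ri\nabla+\chi(\ba+\ta)\big)\tilde u .$$
By Lemma \ref{lm-reg} and the Sobolev embedding,
\begin{equation}\label{R}
\|R\|_{C^{n+3}([0,T];C^n(\Ob))}\leq C\|U\|_N .
\end{equation}
For any $\bb\in L^2(\Omega;\R^n)$, let $v=v[p,U,\bb]\in\cE^0([0,T])$ be the $\C^m$-valued solution of
\begin{equation}\label{lin}
P_\ba v=F:=\bb\cdot R,\qquad v(0)=0 .
\end{equation}
When $\bb=\ta-\ba$, we have $v=u-\tilde u$. Whenever $v$ is regular enough, \eqref{diff} shows that the functions $w_k:=\partial_t^kv(0)$ satisfy
\begin{gather}
w_0=w_1=0,\qquad w_2=-2\chi'(0)\,\bb\cdot\nabla U,\label{w2}\\
w_{k+1}-\ri\Delta w_k=\ri\,\partial_t^kF(0)-\ri\sum_{l=1}^k\binom klH_\ba^{(l)}(0)w_{k-l}.\label{wk}
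\end{gather}
The next lemma isolates the leading part of the data.

\begin{lemma}\label{lm-pp}
Let $\bb$ be a real multiple of $\ta-\ba$, and let $y$ solve $P_\ba y=0$, $y(0)=-2\chi'(0)\bb\cdot\nabla U$. Then
$$\|\partial_\nu(v''-y)\|^2_{L^2((0,T)\times\Gamma)}\leq Ce\,(e+\|\bb\|_0),\qquad e:=\|\bb\|_{-1}+\|\bb\cdot\nabla U\|_0,$$
where $C$ depends on $U$ but not on $p$ or $\bb$.
\end{lemma}
\begin{proof}
Here $v\in\cE^2$ by Lemma \ref{lm-reg}, and $y(0)\in\HH_1$. By \eqref{R}, we have $\|\partial_t^kF\|_{-1}\leq C\|\bb\|_{-1}$ for $k\leq3$. The functions $v$, $v'$ and $v''-y$ vanish at $t=0$. Their sources $F$, $F_1$, $F_2$ are $O(e)$ in $\HH_{-1}$ at $t=0$, and
$$\|F_1'\|_{-1}\leq C(e+\|v\|_0+\|v'\|_0),\qquad \|F_2'\|_{-1}\leq C(e+\|v\|_0+\|v'\|_0+\|v''-y\|_0),$$
because $\|y(t)\|_0\leq Ce$. Applying \eqref{e1} and Gronwall's lemma to the three functions in turn, we get $\|v\|_1+\|v'\|_1+\|v''-y\|_1\leq Ce$. Since $\|F_2\|_0\leq C\|\bb\|_0$, the result follows from \eqref{hid}.
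\end{proof}

The obstruction to stability is the space
$$\cN(p,U):=\{\bb\in L^2(\Omega;\R^n):\ \nabla\cdot\bb=0,\ \ \partial_\nu v[p,U,\bb]=0\text{ on }\Sigma^+\}.$$

\begin{lemma}\label{lm-lim}
Suppose that $p_k\to p$ in $\bA^2$ for the $C^K$ norm, that $U_k\to U$ in $\cX^m$, and that divergence free fields $\bb_k$ converge weakly to $\bb$ in $L^2(\Omega;\R^n)$. If $\partial_\nu v[p_k,U_k,\bb_k]\to0$ in $L^2(\Sigma^+)$, then $\bb\in\cN(p,U)$.
\end{lemma}
\begin{proof}
By \eqref{e0}, the corresponding solutions $\tilde u$ converge in $C([0,T];\HH_0)$. By \eqref{R} and Ascoli's theorem, $R[p_k,U_k]\to R[p,U]$ in $C^1([0,T];C^1(\Ob))$. Also $\bb_k\to\bb$ strongly in $\HH_{-1}$. With $v_k:=v[p_k,U_k,\bb_k]$, the function
$$P_{\ba_k}(v_k-v)=\bb_k\cdot R[p_k,U_k]-\bb\cdot R[p,U]+(H_\ba-H_{\ba_k})v$$
therefore tends to $0$ in $C^1([0,T];\HH_{-1})$ and is bounded in $C([0,T];\HH_0)$. Here we used $v\in C^1([0,T];\HH_0)$, which holds by Lemma \ref{lm-en}. Now \eqref{e1} and \eqref{hid} give $\partial_\nu v_k\to\partial_\nu v$ in $L^2(\Sigma^+)$.
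\end{proof}

\subsection{Observability estimates}\label{sec-obs}
\begin{lemma}\label{lm-geo}
Each of the following conditions implies Assumption \ref{as}.
\begin{enumerate}[(a)]
\item Some $\vartheta\in C^4(\Ob;\R)$ has a positive definite Hessian on $\Ob$ and satisfies $\partial_\nu\vartheta\leq0$ on $\Gamma\setminus\Gamma^+$.
\item For some $T_0>0$, the finite energy solutions of the Dirichlet wave equation in $\Omega$ satisfy $\|w(0)\|_1+\|w'(0)\|_0\leq C\|\partial_\nu w\|_{L^2((0,T_0)\times\Gamma^+)}$.
\end{enumerate}
\end{lemma}

If $\tilde\beta$ is the weight of \cite[Assumption 3.1]{CS}, then (a) holds with $\vartheta={\rm e}^{\gamma\tilde\beta}$ for large $\gamma$. By \cite{BLR}, (b) holds under the geometric control condition: $\Gamma$ has no contact of infinite order with its tangent lines, and every generalized ray of some fixed length meets $\Gamma^+$ at a non diffractive point.

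\begin{proof}
In case (a), apply the Cauchy--Schwarz inequality in Rellich's identity
$$2\int_\Omega D^2\vartheta(\nabla z,\nabla\bar z)=\int_\Gamma\partial_\nu\vartheta\,|\partial_\nu z|^2+\frac12\int_\Omega(\Delta^2\vartheta)|z|^2-\re\langle(\Delta+\lambda)z,\,2\nabla\vartheta\cdot\nabla z+(\Delta\vartheta)z\rangle .$$
Consider case (b). If $\lambda\leq0$, then $\|\nabla z\|_0^2\leq\|(\Delta+\lambda)z\|_0\|z\|_0$. If $\lambda>0$, the function ${\rm e}^{\ri t\sqrt\lambda}z$ solves the wave equation with a source of norm $\|(\Delta+\lambda)z\|_0$. By the hidden regularity of the wave equation, its Neumann trace differs from that of the free wave with the same Cauchy data by at most $C\|(\Delta+\lambda)z\|_0$ in $L^2$. Apply (b) to this free wave.
\end{proof}

Assumption \ref{as} is in force for the rest of Section \ref{sec-si}. Let $y\in C(\R;\HH_1)$ have compact support, with $(\ri\partial_t+\Delta)y\in L^2$. Apply the assumption to the Fourier transform of $y$ in time. Plancherel's theorem gives
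\begin{equation}\label{free}
\|y\|_{L^2(\R;\HH_1)}\leq C\left(\|(\ri\partial_t+\Delta)y\|_{L^2}+\|y\|_{L^2}+\|\partial_\nu y\|_{L^2(\R\times\Gamma^+)}\right),
\end{equation}
where $L^2$ stands for $L^2(\R\times\Omega)$. By \eqref{small}, the magnetic terms can be absorbed on a short interval $[0,\tau_0]$, with $\tau_0\leq\min(1,T)$. Thus, if $0<\tau\leq\tau_0$, $\zeta\in C_0^\infty(0,\tau)$, $y\in C([0,\tau];\HH_1)$ and $P_\ba y\in C([0,\tau];\HH_0)$, then
\begin{equation}\label{int}
\|\zeta y\|_{L^2(\R;\HH_1)}\leq C\left(\|\zeta P_\ba y\|_{L^2}+\|\zeta'y\|_{L^2}+\|\zeta y\|_{L^2}+\|\zeta\partial_\nu y\|_{L^2(\R\times\Gamma^+)}\right).
\end{equation}
Write $|y|_\ell:=\sup_{[0,\tau]}\|y\|_\ell$. Taking $\zeta(t)=\zeta_0(t/\tau)$, with $\zeta_0$ fixed, bounds $\inf_{[0,\tau]}\|y\|_1$. Combined with \eqref{e1}, this gives
\begin{equation}\label{obs}
|y|_1\leq C\left(\tau^{-1/2}\|\partial_\nu y\|_{L^2((0,\tau)\times\Gamma^+)}+\tau^{-1}|y|_0+|F|_0+\tau|F'|_{-1}\right)
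\end{equation}
whenever $y\in\cE^0([0,\tau])$ and $F=P_\ba y\in\cF^0([0,\tau])$. The constant does not depend on $\tau$.

We use this to study solutions with zero Neumann data. Put
$$Y_k(v):=\sum_{l\leq k}|\partial_t^lv|_1,\qquad S_k(F):=\tau^{-2}|\partial_t^{k-1}F|_{-1}+|\partial_t^kF|_0+\tau|\partial_t^{k+1}F|_{-1}.$$

\begin{lemma}\label{lm-boot}
Let $0<\tau\leq\tau_0$ and $k\geq1$. Suppose that $v\in\cE^0([0,\tau])$, that $F=P_\ba v\in\cF^k([0,\tau])$, and that $\partial_\nu v=0$ on $(0,\tau)\times\Gamma^+$. Then $v\in\cE^k([0,\tau])$ and, with $C$ independent of $\tau$,
\begin{equation}\label{rec}
Y_k(v)\leq C\left(\tau^{-2}Y_{k-1}(v)+S_k(F)\right).
\end{equation}
\end{lemma}
\begin{proof}
By induction we may assume that $v\in\cE^{k-1}$. Then $F_{k-1}\in C^1([0,\tau];\HH_0)$ and $F_k\in C([0,\tau];\HH_0)$. Let $y_\delta$ be the difference quotients in time of $\partial_t^{k-1}v$. They are bounded in $\HH_{-1}$, their Neumann data vanish on $\Gamma^+$, and $P_\ba y_\delta$ is bounded in $\HH_0$. Use \eqref{int} with $\zeta$ the square of a real test function. Then $\zeta'^2+\zeta^2\leq C\zeta$, so
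$$\|\zeta'y_\delta\|_{L^2}^2+\|\zeta y_\delta\|_{L^2}^2\leq C\int\zeta\|y_\delta\|_1\|y_\delta\|_{-1}\,dt\leq C\|\zeta y_\delta\|_{L^2(\R;\HH_1)} .$$
Hence $\zeta y_\delta$ is bounded in $L^2(\R;\HH_1)$, and $y:=\partial_t^kv\in L^2_\loc((0,\tau);\HH_1)$.

Since $P_\ba y=F_k$, the function $y$ is continuous on $(0,\tau)$ with values in $\HH_0$. Choose $t_0\in(0,\tau)$ with $y(t_0)\in\HH_1$. Duhamel's formula from $t_0$ shows that $y\in C([0,\tau];\HH_0)$. Therefore $F_k\in\cF^0$, and $y\in\cE^0$ by Lemma \ref{lm-en}.

Now apply \eqref{obs} to $y$. From \eqref{diff} we have
$$|F_k|_0\leq|\partial_t^kF|_0+CY_{k-1}(v),\qquad |F_k'|_{-1}\leq|\partial_t^{k+1}F|_{-1}+C(|y|_0+Y_{k-1}(v)),$$
and
\begin{equation}\label{neg}
|\partial_t^kv|_{-1}\leq CY_{k-1}(v)+|\partial_t^{k-1}F|_{-1}.
\end{equation}
As $\tau^{-1}|y|_0\leq\eta|y|_1+\eta^{-1}\tau^{-2}|y|_{-1}$ for every $\eta>0$, we obtain \eqref{rec}.
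\end{proof}

\begin{lemma}\label{lm-ker}
Let $U\in\cU_m$, $p\in\bA^2$ and $\bb\in\cN(p,U)$. Then $\|\bb\|_n\leq C\|\bb\|_0$, with $C$ locally uniform in $U$. In particular $\bb\in C(\Ob)$.
\end{lemma}
\begin{proof}
We show, for $1\leq\ell\leq n+1$, that $\|w_k\|_\ell\leq C\|\bb\|_0$ whenever $k\leq n+3-\ell$. For $\ell=1$ this follows from \eqref{R} and Lemma \ref{lm-boot} with $\tau=\tau_0$, which also gives $w_k\in\HH_1$. If it holds for some $\ell$, then $\|\bb\|_{\ell-1}\leq C\|\bb\|_0$ by \eqref{w2} and Lemma \ref{lm-hardy}. So \eqref{wk} bounds $\Delta w_k$ in $H^{\ell-1}$ for $k\leq n+2-\ell$, and elliptic regularity gives the assertion for $\ell+1$. The case $\ell=n+1$ and Lemma \ref{lm-hardy} finish the proof.
\end{proof}

The last estimate concerns the operator $Q:=-\ri\partial_s-h\Delta$, in the rescaled time $s=t/h$.

\begin{lemma}\label{lm-sc}
There are $s_0,h_0,C>0$, depending only on $\Omega$ and $\Gamma^+$, with the following property. Let $0<h\leq h_0$, let $I$ be a compact interval of length $s_0$, and let $z\in C(I;\HH_2)\cap C^1(I;\HH_0)$ satisfy $\partial_\nu z=0$ on $I\times\Gamma^+$. Then
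$$\sup_I\left(\|z\|_0+\|h\nabla z\|_0\right)\leq C\sup_I\left(\|Qz\|_0+\|(h^2\Delta+1)z\|_0\right).$$
\end{lemma}
\begin{proof}
For $f\in\HH_2$, the identity $\langle(h^2\Delta+1)f,f\rangle=\|f\|_0^2-\|h\nabla f\|_0^2$ gives
\begin{equation}\label{eig}
\big|\,\|f\|_0-\|h\nabla f\|_0\,\big|\leq\|(h^2\Delta+1)f\|_0 .
\end{equation}
Let $A:=\sup_I\|z\|_0$, and let $\delta$ be the supremum on the right-hand side of the claim. We have $\|z\|_0\geq A-s_0\delta$ on $I$, hence $\|h\nabla z\|_0\geq A-(s_0+1)\delta$. For $\zeta$ supported inside $I$, the rescaled form of \eqref{free} is
$$\|\zeta h\nabla z\|_{L^2}\leq C\left(\|\zeta Qz\|_{L^2}+\|\zeta'z\|_{L^2}+h\|\zeta z\|_{L^2}\right).$$
Taking for $\zeta$ a fixed bump dilated to $I$, we get $A-(s_0+1)\delta\leq C(\delta+(s_0^{-1}+h)A)$, with $C$ independent of $s_0$. Choose $s_0$ large and $h_0$ small, and use \eqref{eig} again.
\end{proof}

\subsection{Generic uniqueness for the linearized problem}\label{sec-gen}
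\begin{proposition}\label{pr-gen}
The set $\cG:=\{U\in\cU_m:\ \cN(p,U)=\{0\}\text{ for all }p\in\bA^2\}$ is open and dense in $\cU_m$.
\end{proposition}

For $U_*\in\cU_m$, a nonzero $\bb_*\in C(\Ob;\R^n)$ and $r>0$, let $\cB(U_*,\bb_*,r)$ be the set of $U\in\cX^m$ such that $\|U-U_*\|_N\leq r$ and
$$\|\bb-\bb_*\|_{L^\infty}\leq r\quad\text{for some }p\in\bA^2\text{ and some }\bb\in\cN(p,U).$$
This set is closed, by Lemma \ref{lm-lim} and the compactness of $\bA$.

\begin{lemma}\label{lm-key}
For all such $U_*$ and $\bb_*$, there is $r>0$ such that $\cB(U_*,\bb_*,r)$ has empty interior.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pr-gen}, given Lemma \ref{lm-key}]
Let $U_k\in\cU_m\setminus\cG$ tend to $U\in\cU_m$, and take $\bb_k\in\cN(p_k,U_k)$ with $\|\bb_k\|_0=1$. By Lemma \ref{lm-ker}, along a subsequence $p_k$ converges and $\bb_k$ converges strongly in $L^2$. Lemma \ref{lm-lim} shows that $U\notin\cG$. So $\cG$ is open.

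The separable metric space $\cU_m\times(C(\Ob;\R^n)\setminus\{0\})$ is covered by countably many products of open balls, with centers $U_*$, $\bb_*$ and with the radius $r$ of Lemma \ref{lm-key}. By Lemma \ref{lm-ker}, the corresponding closed nowhere dense sets $\cB(U_*,\bb_*,r)$ cover $\cU_m\setminus\cG$. Baire's theorem gives the density.
\end{proof}

We turn to Lemma \ref{lm-key}. The idea is to add a tiny wave packet to $U$. It dominates the high order time derivatives of $v$, and drives them by a source which grows linearly in time. Because $\bb$ is real and divergence free, the initial values of these derivatives obey a constraint that is only $\R$-linear. Multiplying the packet by $\ri$ then shows that they are small near the packet. Finally, a second difference over three time translates of the packet cancels the source at later times, and observability forces an average of $\bb_*$ to be small.

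By (N1), $DU_*$ has rank $n$ on a dense open subset of $\Omega$. So there are a ball $B\Subset\Omega$ and a unit vector $\omega$ such that $DU_*$ has rank $n$ and $\bb_*\cdot\omega>0$ on $\overline B$. Choose a nonzero real $\theta\in C_0^\infty(B)$, a small $\sigma>0$, and a real $\kappa\in C_0^\infty(B)$ which equals $1$ on the supports of $\theta(\cdot-2s\omega)$, $0\leq s\leq2\sigma$. For these $s$ put
$$\phi(s,x):=\theta(x-2s\omega)\,{\rm e}^{\ri(\omega\cdot x-s)/h}.$$
A direct computation gives $\|Q\phi\|_0=O(h)$. Let $\Phi(s):={\rm e}^{\ri hs\Delta}\phi(0)$, for $s\geq0$, be the exact Dirichlet evolution. Then $\|\Phi(s)\|_\ell=O(h^{-\ell})$ for $\ell=0,1,2$, and $\|\Phi(s)-\phi(s)\|_0=O(h)$ for $s\leq2\sigma$.

Let $r\leq1$ be small, and suppose that $\cB:=\cB(U_*,\bb_*,r)$ has an interior point $U$. By Lemma \ref{lm-D} we may take $U\in\cD^m$. The left inverse $(DU^TDU)^{-1}DU^T$ provides vector fields $Z_j\in C^\infty(\overline B;\C^n)$, bounded independently of $r$ and $U$, such that
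\begin{equation}\label{Z}
\xi=\re\sum_{j=1}^m(\xi\cdot\nabla u_{0,j})Z_j\quad\text{on }\overline B,\qquad\xi\in\R^n .
\end{equation}
Let $(e_j)$ be the canonical basis of $\C^m$. For $\iota\in\{0,1,2\}$ and $c\in\{e_j,\ \ri e_j:\ 1\leq j\leq m\}$, set
$$U^h:=U+\epsilon\,\phi(\iota\sigma)\,c,\qquad\epsilon:=h^{N+1}.$$
Since $\|U^h-U\|_N=O(h)$, we have $U^h\in\cB$ for small $h$. Choose $p=(\ba,\ta)$ and $\bb\in\cN(p,U^h)$ with $\|\bb-\bb_*\|_{L^\infty}\leq r$. Both depend on $h$, $\iota$ and $c$. With $v:=v[p,U^h,\bb]$, define
$$z(s)=z^{\iota,c}(s):=\frac{h^{2J-1}}{2\chi'(0)\,\epsilon}\,(\partial_t^Jv)(hs),\qquad 0\leq s\leq s_0+2\sigma .$$

\begin{lemma}\label{lm-pack}
For small $h$, the function $z$ is continuous with values in $\HH_2$ and $C^1$ with values in $\HH_1$, and $\partial_\nu z=0$ on $\Gamma^+$. As $h\to0$ with $r$ and $U$ fixed, the following hold in $\HH_0$, uniformly in $s$:
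\begin{gather}
Qz=\ri s\,\big(\bb\cdot h\nabla\Phi(s+\iota\sigma)\big)\,c+o(1),\label{z1}\\
(h^2\Delta+1)z=o(1),\label{z2}\\
\kappa\,\re\sum_{j=1}^mZ_j\cdot h\nabla z_j(0)=o(1).\label{z3}
\end{gather}
\end{lemma}
\begin{proof}
In this proof the constants may depend on $U$, but not on $h$. Note that $\bb$ is bounded in $L^\infty$.

\emph{Step 1: the source.} Let $\psi$ solve $P_{\ta}\psi=0$, $\psi(0)=\phi(\iota\sigma)$, and put $\psi_k:=h^{2k}\partial_t^k\psi$ for $k\leq J+2$. Lemma \ref{lm-reg} and interpolation give $\|\psi_k\|_\ell\leq Ch^{-\ell}$ for $\ell=0,1,2$. In $\HH_0$ we have $P_{\ta}\psi_k=O(h)$ by \eqref{diff}, and $\psi_k(0)=h^{2k}L_k^{\ta}\psi(0)=(-\ri)^k\psi(0)+O(h)$. So $\psi_k-(-\ri)^k\psi=O(h)$ in $\HH_0$, by \eqref{e0}. Interpolating with the $H^2$ bound gives
\begin{equation}\label{psi}
\|\psi_k-(-\ri)^k\psi\|_\ell\leq Ch^{1/2-\ell},\qquad\ell=0,1 .
\end{equation}
By \eqref{small} and Duhamel's formula, $\psi(hs)-\Phi(s+\iota\sigma)=O(h)$ in $\HH_0$. The same interpolation gives
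\begin{equation}\label{psi2}
\|h\nabla\psi(hs)-h\nabla\Phi(s+\iota\sigma)\|_0\leq Ch^{1/2}.
\end{equation}
Since $\nabla\cdot\bb=0$, the source in \eqref{lin} is
$$F=\bb\cdot R[p,U]+\epsilon\Psi c,\qquad\Psi:=2\ri\chi\,\nabla\cdot(\psi\bb)+\chi^2\,\bb\cdot(\ba+\ta)\psi .$$
The first term is bounded in $C^{J+2}([0,T];\HH_0)$, because $U\in\cD^m$. By Lemma \ref{lm-boot}, $v\in\cE^{J+1}([0,\tau_0])$. Together with \eqref{diff}, this gives the stated regularity of $z$.

From now on we work on $[0,\tau]$ with
$$\tau:=h^{7/8}.$$
For small $h$ this interval contains all the times $hs$. Put $D:=h^2\partial_t+\ri$, so that $h^{2k}\partial_t^kD\psi=\psi_{k+1}+\ri\psi_k$. We have $|\chi|\leq C\tau$ and $h^2\leq h^{1/2}\tau$. Hence the Leibniz rule and \eqref{psi} give, for $\ell=-1,0$,
$$|\partial_t^k\Psi|_\ell\leq C\tau h^{-2k-1-\ell}\quad(k\leq J+2),\qquad |\partial_t^kD\Psi|_\ell\leq C\tau h^{-2k-1/2-\ell}\quad(k\leq J+1).$$
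As $\tau^2h^{-2}=h^{-1/4}$, it follows that
\begin{equation}\label{SF}
S_k(F)\leq C(\tau^{-2}+\epsilon h^{-2k-1/4}),\qquad S_k(DF)\leq C(\tau^{-2}+\epsilon h^{-2k+1/4}),
\end{equation}
for $k\leq J+1$ and $k\leq J$ respectively.

\emph{Step 2: bounds on $v$.} The states $U^h$ are bounded in $\cX^m$. So \eqref{R} and Lemma \ref{lm-boot} on $[0,\tau_0]$ give $Y_2(v)\leq C$. Starting from this, \eqref{rec} and \eqref{SF} yield by induction
\begin{equation}\label{Y}
Y_k(v)\leq C(\tau^{4-2k}+\epsilon h^{-2k-1/4}),\qquad2\leq k\leq J+1 .
\end{equation}
The function $Dv$ also has zero Neumann data on $\Gamma^+$, and $P_\ba Dv=DF-h^2H_\ba'v$. By \eqref{Y} we have $Y_2(Dv)\leq C$ and, for $3\leq k\leq J$,
$$S_k(h^2H_\ba'v)\leq Ch^2\big(\tau^{-2}Y_{k-1}(v)+Y_k(v)+\tau Y_{k+1}(v)\big)\leq C(\tau^{4-2k}+\epsilon h^{-2k+1/4}).$$
The same induction gives
$$Y_k(Dv)\leq C(\tau^{4-2k}+\epsilon h^{-2k+1/4}),\qquad2\leq k\leq J .$$
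The inequality $\tau^{4-2k}\leq\epsilon h^{-2k+1/4}$ holds for $k\geq4N-9$, and in particular for $k\geq J-1$. Thus $|\partial_t^JDv|_1\leq C\epsilon h^{-2J+1/4}$, and \eqref{neg} gives $|\partial_t^JDv|_{-1}\leq C\epsilon h^{-2J+9/4}$. Interpolating these two bounds, and using \eqref{Y} with $k=J$, we obtain
\begin{equation}\label{zb}
\|(h\partial_s+\ri)z\|_0\leq Ch^{1/4},\qquad\|z\|_1\leq Ch^{-5/4}.
\end{equation}

\emph{Step 3: proof of \eqref{z1} and \eqref{z2}.} By \eqref{diff},
$$Qz=\frac{h^{2J}}{2\chi'(0)\epsilon}F_J(hs)-h(H_\ba(hs)+\Delta)z .$$
The last term is $O(h^{3/4})$, by \eqref{small} and \eqref{zb}. Next,
$$\|F_J-\epsilon(\partial_t^J\Psi)c\|_0\leq C(1+Y_{J-1}(v))\leq C\epsilon h^{-2J+7/4}.$$
Finally, $h^{2J}(\partial_t^J\Psi)(hs)=2\ri\chi'(0)\,s\,\bb\cdot h\nabla\psi_J(hs)+O(h)$. Since $(-\ri)^J=1$, \eqref{psi} and \eqref{psi2} give \eqref{z1}. Then \eqref{z2} follows from \eqref{zb} and the identity $h^2\Delta+1=-hQ-\ri(h\partial_s+\ri)$.

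\emph{Step 4: proof of \eqref{z3}.} Put $\Theta(q):=\tau^{4-q}+\epsilon h^{3/4-q}$. This function is increasing, and
$$\Theta(q)\leq2h^{4-q}\quad(q\geq4),\qquad\Theta(q)\leq2\epsilon h^{3/4-q}\quad(q\geq2J-1).$$
An estimate in $\|\cdot\|_{\ell,\loc}$ means an estimate in $H^\ell(B')$ for every ball $B'\Subset B$, with a constant depending on $B'$. We prove by induction on the odd integer $\ell\leq2J-3$ that
\begin{equation}\label{ind}
\|w_k\|_{\ell,\loc}\leq C\Theta(2k+\ell)\qquad\text{for }k\geq2,\ 2k+\ell\leq2J+1 .
\end{equation}
For $\ell=1$ this follows from \eqref{Y}. Assume it for some $\ell$, and set $f:=\bb\cdot\nabla U$. By \eqref{w2},
$$w_2=-2\chi'(0)\,\bb\cdot\nabla U^h=-2\chi'(0)\big(f+\epsilon(\bb\cdot\nabla\phi(\iota\sigma))c\big).$$
The matrix $DU^h$ is smooth and injective on $\overline B$, so $\bb\in H^\ell_\loc(B)$. If $|\partial^\alpha g|\leq Ch^{-|\alpha|}$ for $|\alpha|\leq\ell$, the Leibniz rule and interpolation give
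\begin{equation}\label{prod}
\|g\bb\|_{H^\ell(B')}\leq C(\|\bb\|_{H^\ell(B')}+h^{-\ell}).
\end{equation}
With \eqref{Z}, this shows that
$$\|\bb\|_{H^\ell(B')}\leq C\|w_2\|_{H^\ell(B')}+C\epsilon h^{-1}(\|\bb\|_{H^\ell(B')}+h^{-\ell}).$$
Absorbing the term in $\bb$ on the right, we find
\begin{equation}\label{bl}
\|\bb\|_{\ell,\loc}\leq C\Theta(\ell+4)\leq Ch^{-\ell},\qquad\|w_2+2\chi'(0)f\|_{\ell,\loc}\leq C\epsilon h^{-1-\ell}\leq C\Theta(\ell+2).
\end{equation}
Now let $k\geq2$ and $2k+\ell\leq2J-1$. Because $\chi(0)=0$, the function $\partial_t^kR[p,U^h](0)$ is obtained from $U^h$ by a differential operator of order $2k-1$. So \eqref{prod} and \eqref{bl} give
$$\|\partial_t^kF(0)\|_{\ell,\loc}\leq C(\Theta(\ell+4)+\epsilon h^{1-2k-\ell})\leq C\Theta(2k+\ell).$$
We claim that
\begin{equation}\label{rem}
\|w_{k+1}-\ri\Delta w_k\|_{\ell,\loc}\leq C\Theta(2k+\ell),\qquad\|w_k\|_{\ell+2,\loc}\leq C\Theta(2k+\ell+2).
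\end{equation}
Argue by induction on $k$, recalling that $w_0=w_1=0$. The first bound follows from \eqref{wk} and the second bound for smaller indices. The second follows from the first, from \eqref{ind}, and from interior elliptic regularity. This proves \eqref{rem}, and hence \eqref{ind} for $\ell+2$.

We now use the identity
$$w_J-(\ri\Delta)^{J-2}w_2=\sum_{k=2}^{J-1}(\ri\Delta)^{J-1-k}(w_{k+1}-\ri\Delta w_k).$$
Apply \eqref{rem} with $\ell=2J-1-2k$, and \eqref{bl} with $\ell=2J-3$. Since $\ri^{J-2}=-1$, we get
$$\|w_J-2\chi'(0)\Delta^{J-2}f\|_{1,\loc}\leq C\Theta(2J-1)\leq C\epsilon h^{7/4-2J}.$$
The field $\bb$ is real, so $\bb=\re\sum_jf_jZ_j$ by \eqref{Z}. Apply the real operator $\Delta^{J-2}\nabla\cdot$, which annihilates $\bb$. This gives
$$\Big\|\re\sum_jZ_j\cdot\nabla\Delta^{J-2}f_j\Big\|_{0,\loc}\leq C\|\bb\|_{2J-4,\loc}\leq C\epsilon h^{3/4-2J},$$
where we interpolated \eqref{bl} between $\ell=2J-5$ and $\ell=2J-3$. Multiplying the last two estimates by $h^{2J}/\epsilon$ proves \eqref{z3}.
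\end{proof}

\begin{proof}[Proof of Lemma \ref{lm-key}]
We keep the setting above and reach a contradiction when $r$ is small. Write $X\approx X'$ if $\limsup_{h\to0}\|X-X'\|\leq Cr$, with $C$ independent of $r$ and $U$. The norm is the modulus for numbers, and the $\HH_0$ norm, uniformly in $s$, for functions. With $g(s):=\ri\,\bb_*\cdot h\nabla\Phi(s)$, equation \eqref{z1} gives
\begin{equation}\label{zq}
Qz_j^{\iota,c}(s)\approx c_j\,s\,g(s+\iota\sigma).
\end{equation}
Let $z^\iota:=z_1^{\iota,e_1}$. By \eqref{z2}, \eqref{zq} and Lemma \ref{lm-sc}, the functions $z^\iota$ and $h\nabla z^\iota$ are bounded in $\HH_0$. The same lemma applied to $z_j^{\iota,c}-c_jz^\iota$ gives
$$h\nabla z_j^{\iota,c}\approx c_j\,h\nabla z^\iota .$$

\emph{The initial values are small near the packet.} Insert the last relation in \eqref{z3}, first with $c=e_j$ and then with $c=\ri e_j$. This controls the real and imaginary parts of $\kappa Z_j\cdot h\nabla z^\iota(0)$. Thus $\varphi:=\kappa z^\iota(0)$ satisfies $Z_j\cdot h\nabla\varphi\approx0$ for every $j$. The matrix $\overline{Z_j}\otimes Z_j-Z_j\otimes\overline{Z_j}$ is antisymmetric, so one integration by parts gives
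$$\|\overline{Z_j}\cdot h\nabla\varphi\|_0^2-\|Z_j\cdot h\nabla\varphi\|_0^2=O\big(h\|\varphi\|_0\|h\nabla\varphi\|_0\big)=O(h).$$
Hence $\overline{Z_j}\cdot h\nabla\varphi\approx0$ as well. Transposing \eqref{Z}, we have
$$2\nabla\varphi=\sum_j\left((Z_j\cdot\nabla\varphi)\nabla u_{0,j}+(\overline{Z_j}\cdot\nabla\varphi)\nabla\overline{u_{0,j}}\right),$$
so $h\nabla\varphi\approx0$. Moreover $(h^2\Delta+1)\varphi=o(1)$ by \eqref{z2}. By \eqref{eig}, we conclude that
\begin{equation}\label{zero}
\kappa z^\iota(0)\approx0,\qquad\iota=0,1,2 .
\end{equation}

\emph{The second difference.} For $2\sigma\leq s\leq2\sigma+s_0$, put
$$W(s):=z^0(s)-2z^1(s-\sigma)+z^2(s-2\sigma).$$
Since $s-2(s-\sigma)+(s-2\sigma)=0$, \eqref{zq} gives $QW\approx0$. By \eqref{z2} and Lemma \ref{lm-sc}, $W(2\sigma)\approx0$.

We compute $\langle W(2\sigma),\phi(2\sigma)\rangle$ in another way. For $\iota\sigma\leq s\leq2\sigma$, let $\gamma_\iota(s):=\langle z^\iota(s-\iota\sigma),\phi(s)\rangle$. Then $\gamma_\iota(\iota\sigma)\approx0$ by \eqref{zero}, and
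$$-\ri\gamma_\iota'(s)=\langle Qz^\iota(s-\iota\sigma),\phi(s)\rangle-\langle z^\iota(s-\iota\sigma),Q\phi(s)\rangle\approx-(s-\iota\sigma)\beta(s),$$
where
$$\beta(s):=\int_\Omega\bb_*(x)\cdot\omega\ \theta(x-2s\omega)^2\,dx>0 .$$
Here we used $h\nabla\Phi(s)=\ri\omega\phi(s)+o(1)$ for $s\leq2\sigma$. Integrating in $s$ and combining the three values of $\iota$, we find
$$\int_0^{2\sigma}\min(s,2\sigma-s)\,\beta(s)\,ds\approx\ri\langle W(2\sigma),\phi(2\sigma)\rangle\approx0 .$$
The integral is a positive number which does not depend on $h$, $r$ or $U$, and we have shown that it is at most $Cr$. This is impossible for small $r$.
\end{proof}

\subsection{Global Lipschitz stability inequality: proof of Theorem \ref{thm-stab}}\label{sec-li}
Only (ii) remains. Let $\cG$ be the set of Proposition \ref{pr-gen}, and let $U\in\cG$. The first inequality is Lemma \ref{lm-hardy} with $\ell=1$. The third follows from the first, from Lemma \ref{lm-pp}, and from \eqref{e1} and \eqref{hid} applied to $y$.

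Suppose that the second inequality fails. Then there are $p_k=(\ba_k,\ta_k)\in\bA^2$ and real multiples $\bb_k$ of $\ta_k-\ba_k$ such that, with $v_k:=v[p_k,U,\bb_k]$,
$$\|\bb_k\cdot\nabla U\|_1=1,\qquad\|\partial_\nu v_k''\|_{L^2(\Sigma^+)}\to0 .$$
By Lemma \ref{lm-hardy}, $\bb_k$ is bounded in $L^2$. Along a subsequence, $p_k\to p$ and $\bb_k\rightharpoonup\bb$. Since $v_k(0)=v_k'(0)=0$, we also have $\partial_\nu v_k\to0$ in $L^2(\Sigma^+)$. Lemma \ref{lm-lim} gives $\bb\in\cN(p,U)=\{0\}$.

By compact embedding, $\|\bb_k\|_{-1}+\|\bb_k\cdot\nabla U\|_0\to0$. So the solutions $y_k$ of Lemma \ref{lm-pp} satisfy $\partial_\nu y_k\to0$ in $L^2(\Sigma^+)$ and $\sup_t\|y_k(t)\|_0\to0$. Inequality \eqref{obs} with $\tau=\tau_0$ and $F=0$ now gives $2|\chi'(0)|=\|y_k(0)\|_1\to0$, a contradiction. \qed

\section{Optimality: proof of Theorem \ref{thm-opt}}\label{sec-opt}
In both cases, after adding zero components, we may regard $U$ as a $C^2$ map $(U_1,\ldots,U_{n-1}):\Ob\to\R^{n-1}$ which vanishes on $\Gamma$. We first show that the space
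$$V:=\{\bb\in C_0^1(\Omega;\R^n):\ \nabla\cdot\bb=0,\ \bb\cdot\nabla U=0\}$$
of compactly supported fields has infinite dimension. For real $C^2$ functions $g_1,\ldots,g_{n-1}$, define the vector field $X(g_1,\ldots,g_{n-1})$ by $X\cdot\xi=\det(\nabla g_1,\ldots,\nabla g_{n-1},\xi)$. It is divergence free and orthogonal to each $\nabla g_i$. Let $d$ be the maximal rank of $DU$ in $\Omega$.

Suppose that $d\leq n-2$. Near a point of rank $d$, the constant rank theorem gives $C^2$ coordinates $g_1,\ldots,g_n$ in which $U$ depends on $g_1,\ldots,g_d$ only. For every test function $\psi$ supported in this chart, $X(g_1,\ldots,g_{n-2},\psi)$ belongs to $V$, and it is nonzero unless $\psi=0$.

Suppose that $d=n-1$. The image under $U$ of the points of rank $n-1$ contains a nonempty open set $O\subset\R^{n-1}\setminus\{0\}$. For $\psi\in C_0^\infty(O)$, the field $\psi(U)X(U_1,\ldots,U_{n-1})$ has compact support, because $U=0$ on $\Gamma$. It belongs to $V$, and it is nonzero unless $\psi=0$.

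In either case $V$ contains an infinite sequence which is orthonormal in $L^2$. Mollify its $k$-th term with an error at most $1/k$ in $H^1$. We obtain divergence free fields $\bb_k\in C_0^\infty(\Omega;\R^n)$ such that
$$\|\bb_k\|_0\to1,\qquad\|\bb_k\|_{-1}\to0,\qquad\|\bb_k\cdot\nabla U\|_1\to0 .$$
Choose $\delta_k>0$ so small that $\ta_k:=\ba_0+\delta_k\bb_k\in\bA$. For the pair $p_k=(\ba_0,\ta_k)$ we have $u-\tilde u=\delta_kv_k$, where $v_k:=v[p_k,U,\bb_k]$. Lemma \ref{lm-pp}, together with \eqref{e1} and \eqref{hid} for $y$, shows that $\partial_\nu v_k''\to0$ in $L^2((0,T)\times\Gamma)$. Since $v_k(0)=v_k'(0)=0$, it follows that $\partial_\nu v_k\to0$ in $H^2(0,T;L^2(\Gamma))$. As $\|\ta_k-\ba_0\|_0/\delta_k\to1$, the theorem is proved. \qed

\end{document}
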